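# Local stability implies global stability for Clark's equation up to delay one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the difference equation $x_{n+1}=ax_n-g(x_{n-d})$, where $0<a\le 1$ and $g$ is a negative feedback nonlinearity with negative Schwarzian derivative. It contains Clark's population model and the delayed Ricker equation. It was conjectured that local stability of the equilibrium implies its global stability. Counterexamples are known for $d\ge3$. For this class we settle the two remaining delays: the conjecture is true for $d=1$, including the critical parameter value, and false for $d=2$. The proofs use no computer.

## 1. Introduction

In 1976, Clark [4] proposed the equation
$$x_{n+1}=ax_n+(1-a)h(x_{n-d})\tag{1.1}$$
for a population with adult survival rate $a\in(0,1)$ and recruitment delayed by $d$ years. The map $h:(0,\infty)\to(0,\infty)$ has a unique fixed point $\bar x$. Allwright [1] and Singer [13] showed that for the iteration of a decreasing or unimodal $h$, local stability of $\bar x$ implies global stability if the Schwarzian derivative
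$$Sh=\frac{h'''}{h'}-\frac32\Big(\frac{h''}{h'}\Big)^2$$
is negative. The same was conjectured for (1.1), see [5, 7, 8]. Levin and May [9] had made a parallel conjecture for the delayed Ricker equation $x_{n+1}=x_ne^{\alpha-x_{n-d}}$.

A translation in the first model, and a logarithm in the second, lead to
$$x_{n+1}=ax_n-g(x_{n-d}),\qquad 0<a\le1.\tag{1.2}$$
Here $g\in C^3(I)$ on an open interval $I\ni0$. We assume the usual conditions (cf. [10]):

- **(H1)** $xg(x)>0$ for $x\ne0$, and $g'(0)>0$.
- **(H2)** $g'$ has at most one zero, and changes sign there.
- **(H3)** $Sg<0$ wherever $g'\neq0$.

Jiménez López and Parreño [8] disproved the conjecture for (1.1) when $d\ge3$, by means of a subcritical Neimark–Sacker bifurcation. To our knowledge the cases $d=1,2$ have remained open.

General sufficient conditions for global stability were given by Tkachenko and Trofimchuk [14]. For $d=a=1$ they reach $g'(0)<7/8$, whereas the local threshold is $1$. The threshold has been attained for individual equations. With rigorous computations, Bartha, Garab and Krisztin [3] treated $a=1$, $g(x)=\alpha(e^x-1)$, and Bartha and Garab [2] treated $g(x)=\alpha\tanh x$. See also [6] for a Pielou-type equation.

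The paper is organised as follows. Section 2 compares $g$ with a Möbius function and gives an a priori bound. In Section 3 we construct a family of ovals that are invariant when $g$ equals this Möbius function. Section 4 shows that, for a general $g$, a solution that leaves an oval is back in it at its next sign change. In Section 5 these facts yield our main result, a two-dimensional Allwright–Singer theorem.

**Theorem 1.1.** *Let $d=1$, $0<a\le1$, and assume (H1)–(H3). If $g'(0)\le1$, then $0$ is locally stable and every solution of (1.2) converges to $0$. If $g'(0)>1$, then $0$ is unstable.*

The choice $a=1$, $g(x)=\alpha(e^x-1)$ gives the theorem of [3]. For Clark's model we obtain the following.

**Corollary 1.2.** *Let $d=1$. Suppose that $h'<0$ and $Sh<0$, or that $h(x)=xe^{\alpha-x}$ with $\alpha\ge2$. Then $\bar x$ is globally stable for (1.1) if and only if $(1-a)|h'(\bar x)|\le1$.*

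This covers the discrete Lasota–Ważewska, decreasing Mackey–Glass and Nicholson equations. Section 6 shows that the restriction on the delay is sharp.

**Theorem 1.3.** *For every $d\ge2$ and every sufficiently small $a>0$ there is a bounded analytic $h$ with $h'<0$ and $Sh<0$ such that $\bar x$ is exponentially stable for (1.1), while (1.1) has a nonconstant periodic solution.*

The case $d=2$ is the new one. The example is an arctangent, and its mechanism is global rather than a local bifurcation.

For decreasing $h$, the conjecture therefore holds exactly when $d\le1$. For unimodal $h$ and $d=1$, Theorem 1.1 applies to the solutions that eventually stay in the interval around $\bar x$ where the feedback is negative. We verify this for Nicholson's equation, but not for every unimodal $h$.

The comparison with Möbius functions comes from [10, 14]. Biquadratic curves were used to prove global stability of rational equations by Merino [11] and in [6]. In those works the curves come from an integrable map, while ours are constructed directly.

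### Notations and definitions

A solution of (1.2) is a sequence in $I$ that satisfies the equation. An equilibrium is locally stable if solutions starting near it stay near it. It is globally stable if, in addition, it attracts every solution. We write
$$A=1+a,\qquad r(x)=\frac{x}{1+x},\qquad u_n=g(x_n).$$

## 2. The dynamics between sign changes

In Sections 2–4 we assume $d=1$ and $g'(0)\le1$, so that $x_{n+2}=ax_{n+1}-u_n$.

Call $n$ a *crossing* if $x_n\neq0$ and $x_nx_{n+1}\le0$. In that case $x_{n+2}$ has the sign opposite to that of $x_n$. The terms keep this new sign up to the next crossing $n'\ge n+2$, and
$$a|x_{n+1}|<|x_{n+2}|,\qquad |x_{n+2}|\ge|x_{n+3}|\ge\dots\ge|x_{n'}|.\tag{2.1}$$

A solution with finitely many crossings is eventually monotone towards $0$. Its limit satisfies $(1-a)x+g(x)=0$, so it is $0$. Hence only solutions with infinitely many crossings need attention.

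If $c=-g''(0)/(2g'(0))\ne0$, we replace $g(x)$ by $cg(x/c)$. This preserves $a$, $g'(0)$ and (H1)–(H3). So we may assume $c\in\{0,1\}$.

**Lemma 2.1.** *If $c=0$, then $g'(x)<1$ for $x\ne0$. If $c=1$, then $\vartheta=g/r$ takes values in $(0,1]$ on $I\cap(-1,\infty)\setminus\{0\}$, and it is nonincreasing as $x$ moves away from $0$ on either side.*

*Proof.* Let $\psi=g$ if $c=0$, and $\psi=g\circ r^{-1}$ if $c=1$. Then $\psi''(0)=0$ and $S\psi<0$. On the interval around $0$ where $\psi'>0$, the function $\rho=(\psi')^{-1/2}$ satisfies $\rho''=-\frac12\rho\,S\psi>0$ and $\rho'(0)=0$. Thus $\psi'(t)$ and $\psi(t)/t$ strictly decrease from $g'(0)$ as $t$ moves away from $0$. Beyond a critical point, $g'<0$ and $|g|$ decreases. $\square$

The case $c=0$ yields to a Lyapunov function of Popov–Zames–Falb type [15].

**Proposition 2.2.** *If $c=0$, then $0$ is globally stable.*

*Proof.* The function
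$$E(x,y)=\tfrac12(x^2+y^2)-axy+\int_0^xg+\int_0^yg$$
is positive definite, and
$$E(x_n,x_{n+1})-E(x_{n+1},x_{n+2})=\int_{x_n}^{x_{n+2}}(x_{n+2}-s)(1-g'(s))\,ds\ge0.$$
This gives local stability and shows that the integrals tend to $0$. At a crossing, $x_n$ and $x_{n+2}$ have opposite signs. Since $g'<1$ off the origin, both tend to $0$ along the crossings. Now apply (2.1). $\square$

From now on $c=1$. Put
$$J=\frac{5a}{2+5a},\qquad \xi_*=\frac{1+J}{a}-1.$$

**Lemma 2.3.** *A solution with infinitely many crossings has a crossing $n$ with $x_n>0$ and $1+x_n\le(1+\xi_*)(1+x_{n+1})$.*

*Proof.* Write $X_i=1+x_i$. Let $n\ge2$ be a crossing with $x_n>0$, and let $n'<n''$ be the next two crossings.

All $u_i$ are less than $1$. So $x_{n-1}<X_n/a$ and $u_{n-1}\le r(X_n/a)$, whence
$$X_{n+1}\ge ax_n+\frac a{X_n+a}\ge\frac aA .$$
Using $X_n+a\le AX_n$, and $\sqrt{1+s}\ge1+\frac49s$ for $0\le s\le\frac12$, we get
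$$X_{n+2}\ge ax_{n+1}+\frac1{X_n}\ge a^2X_n+\frac{1+a^2/A}{X_n}-aA\ge a\Big(2\sqrt{1+a^2/A}-A\Big)\ge\frac{a(9-a^2)}{9A}.$$
By (2.1) the last bound holds for all $X_i$ with $n<i\le n'$. For these $i$,
$$|u_i|\le \frac1{X_i}-1\le\frac1a+\frac14 .$$
Consequently $x_i\le A(\frac1a+\frac14)\le\frac1a+\frac32$ for $n<i\le n''$.

Let $s=aX_{n''-1}$. Then $s\le1/(1-J)$ and $u_{n''-2}\le1-a(1-J)$. It follows that $x_{n''}\ge s-1-aJ$ and $X_{n''+1}\ge ax_{n''}+a/s$. Therefore
$$(1+\xi_*)X_{n''+1}-X_{n''}\ge Jx_{n''}-\frac{s-1-J}{s}.$$
The right side is positive if $s\le1+J$. Otherwise it suffices to show
$$J(s-1-aJ)\ge\frac{s-1-J}{1+J}\qquad\text{for } 1+J\le s\le\frac1{1-J}.$$
Both sides are affine in $s$. The inequality is clear at the left endpoint. At the right endpoint it reads $J+aJ^2\ge a$. This holds because $J\ge a$ when $a\le\frac35$, while $J\ge\frac57a$ and $J^2>\frac27$ when $a\ge\frac35$. So $n''$ is the required crossing. $\square$

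## 3. Invariant ovals

For $0<\xi\le\xi_*$ let
$$p=\frac{\xi^2}{1+\xi}\cdot\frac{2+a}{2+a-a^2(1+\xi)}.$$
This is an increasing bijection onto an interval $(0,p_*]$, and we use $p$ as the parameter. Define
$$k=ap,\quad \nu=\frac k{4A^2},\quad\kappa=\frac\nu A,\quad\gamma=\frac{1-\nu}{2A},\quad L=a+\frac k{2A},\quad\delta=\frac{ak}{2+a}.$$

The inequality $p\le\xi$ is equivalent to $a^2(1+\xi)^2\le2+a$. It holds because
$$(2+5a)^2\big(2+a-(1+J)^2\big)=a(5a-4)^2+10a^2-12a+4>0.$$
Hence $k\le1+J-a$. Since $J\le\min\{a+\frac17,\ \frac12+\frac a4,\ \frac52a\}$, we have
$$p\le\xi,\qquad k\le\min\Big\{\frac87,\ \frac32-\frac{3a}4\Big\},\qquad \nu\le\min\Big\{\frac14,\ \frac2{7A^2}\Big\},\qquad\frac3{8A}\le\gamma\le\frac1{2A}.\tag{3.1}$$

The ovals are defined by the polynomial
$$F_p(u,y)=F(u,y)=q(y)u^2-\Sigma(y)u+R(y),$$
where
$$q(y)=1+\gamma(2y+y^2),\qquad\Sigma(y)=(1+\kappa)y^2+Ly-p(1+y),\qquad R(y)=y^2-p(1+y)+\delta .$$
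Note that $q\ge\frac12$ and that $F_p$ is affine in $p$. The zeros of $R$ are $-w_0$, where $w_0=r(\xi)$, and a number greater than $p$.

Let $[m,M]$ be the largest interval containing $0$ on which $\Delta=\Sigma^2-4qR\ge0$. It contains the set $\{R\le0\}$. For $y\in[m,M]$ let $\chi_-(y)\le\chi_+(y)$ be the zeros of $F(\cdot,y)$. Put
$$\Omega_p=\{(u,y):\ m\le y\le M,\ \ \chi_-(y)\le u\le\chi_+(y)\}.$$
This set is connected and has the origin as an interior point.

**Lemma 3.1.** *If $y\in[m,M]$, then $\frac34y^2<p(1+y)$. In particular $y>-1$. If also $y\le0$, then $\frac{3+a}4y^2<p(1+y)$.*

The proof is given in the appendix. Now let
$$T(u,y)=(r(y),\,ay-u),\qquad\text{so that}\qquad T(u_n,x_{n+1})=(r(x_{n+1}),x_{n+2}).$$

**Proposition 3.2.** *We have $T(\Omega_p)\subset\Omega_p$. Moreover, $F(T(u,y))<0$ if $(u,y)\in\Omega_p$ and $y\neq0$.*

*Proof.* A direct expansion, recorded in the appendix, gives
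$$(1+y)^2F(T(u,y))=\Big(1+\frac{ay}A\Big)F(u,y)-\frac{a^2y^2}{2A}\,N,\tag{3.2}$$
where
$$N=\frac{B}{aA}u^2-\frac{p(4+3a)}{2A^3}uy+p\Big(1+\frac1{2A}\Big)y+p\,\frac{4+a}{2+a}-(1-3\nu)y^2$$
and $B=2+\frac p{2A^2}+(1-\nu)y$.

We show that $N>0$ for $y\in[m,M]$. Completing the square and using $4+3a\le4A$, we see that the first two terms of $N$ add up to at least $-Z$, where
$$Z=\frac{4\nu py^2}{AB}.$$

*Let $y\ge0$.* Then $AB\ge\frac p{2A}+\frac34Ay$, and the AM–GM inequality gives $AB(\frac43y+2p)\ge4py$. Hence $Z\le\frac43\nu y^2+2\nu py$. With Lemma 3.1 and $\frac{4+a}{2+a}\ge\frac53$ we obtain
$$N>p\Big[\frac13+\Big(\frac1{2A}-\frac13\Big)y\Big].$$
This is positive if $a\le\frac12$. If $a>\frac12$, then $p<\frac94$ by (3.1), so $y<1+\frac43p<4$, and it is again positive.

*Let $y=-w<0$.* Then $B\ge1+\frac p{2A^2}$, so
$$Z\le\frac{2ak}{A(2aA^2+k)}\,pw^2\le\frac{pw}3 .$$
The last step uses $k(5a-1)\le2aA^3$, which follows from $k\le\frac87$ and $\frac87(5a-1)<2a+6a^2$. Lemma 3.1 now gives
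$$N>p\Big[\frac{4+a}{2+a}-\frac43-\frac1{2A}\Big]=p\,\frac{2+3a-2a^2}{6A(2+a)}>0 .$$

Thus $F\le0$ on $T(\Omega_p)$, with the asserted strictness. The set $T(\Omega_p)$ is connected and contains the origin. Its projection to the second coordinate is therefore an interval containing $0$ on which $\Delta\ge0$. So this projection lies in $[m,M]$. $\square$

**Lemma 3.3.**

(a) *If $y>-1$, $u<1$, $uy\le0$ and $F(u,y)\le0$, then $R(y)\le0$, and hence $(u,y)\in\Omega_p$.*

(b) *For $v\le1$, the sets $\{y:\chi_+(y)\ge v\}$ and $\{y:\chi_-(y)\le v\}$ are intervals.*

*Proof.* (a) Write $F=qu^2-(\Sigma-R)u+(1-u)R$. The function $\Sigma-R=\kappa y^2+Ly-\delta$ is negative on $(-1,0]$ and positive on $[p,\infty)$. So $R(y)>0$ would imply $F>0$.

(b) The coefficient of $y^2$ in $F(v,y)$ is $(1-v)(1-\kappa v)+(\gamma-\kappa)v^2>0$, so $F(v,\cdot)$ is convex. If one of the sets had a gap, then $F(v,\cdot)$ would be positive in the gap and zero at its ends. $\square$

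The largest oval captures the crossing found in Lemma 2.3.

**Lemma 3.4.** *If $x>0\ge y$, $1+x\le(1+\xi_*)(1+y)$ and $0<u\le r(x)$, then $(u,y)\in\Omega_{p_*}$.*

*Proof.* Let $p=p_*$, $\Xi=1+\xi_*$, $Y=1+y$, $X=\Xi Y$ and $\beta=\gamma-\kappa=\frac{1-3\nu}{2A}$. Since $-w_0\le y\le0$, we have $F(0,y)\le0$. By convexity in $u$, it suffices to show that $F(1-1/X,y)\le0$.

The expression $X^2F(1-1/X,y)$ is a quartic in $Y$ that vanishes at $Y=1$ and $Y=1/\Xi$. Comparing the coefficients of $1,Y^3,Y^4$ gives
$$X^2F(1-1/X,y)=(1-Y)(1-X)\,Y\,G,\qquad G=(1-\gamma)\Big(1+\frac1Y\Big)-\Xi\,(L-\gamma-\kappa-\beta Y).$$
We need $G\ge0$.

First, $L-\gamma-\kappa=a+\frac{k-1-\nu}{2A}\le a$. Indeed, if $k>1$, then $a<\frac35$ and
$$k-1\le\frac{a(3-5a)}{2+5a}\le\frac9{20(2+5a)}\le\frac1{4A^2}<\nu .$$
Since $1/Y\ge2-Y$ and $a\Xi=1+J$, it follows that
$$G\ge(1-\gamma)(3-Y)-1-J+\Xi\beta Y .$$
The right side is affine in $Y$. At $Y=0$ it is at least $\frac12+\frac{3a}{2A}-J\ge0$. At $Y=1$ it is at least
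$$\frac aA-J+\Xi\beta=\frac{(2+10a)(1-3\nu)-6a^2}{2aA(2+5a)} .$$
This is nonnegative, because $\nu\le\frac14$ always and $\nu\le\frac16$ when $a\ge\frac12$. $\square$

## 4. From the Möbius function to $g$

Suppose that $(r(x_n),x_{n+1})\in\Omega_p$. Passing to $(u_n,x_{n+1})$ multiplies the first coordinate by $\vartheta(x_n)\le1$. Near the top and the bottom of the oval, this can move the point out of $\Omega_p$. The next lemma shows that the same reduction at the following step compensates for it.

**Lemma 4.1.** *Let $y\in[m,M]$ and $0<\theta<1$.*

(i) *If $y>0$ and $\chi_-(y)>0$, then $\theta r(y)\le\chi_+(ay-\theta\chi_-(y))$.*

(ii) *If $y<0$ and $\chi_+(y)<0$, then $\theta r(y)\ge\chi_-(ay-\theta\chi_+(y))$.*

*Proof.* In both cases the zeros of $F(\cdot,y)$ have the sign of $y$. Denote them by $\omega_1,\omega_2$ with $|\omega_1|\le|\omega_2|$, so that $R(y)=q(y)\omega_1\omega_2>0$. Put
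$$z(\theta)=ay-\theta\omega_1,\qquad f(\theta)=F(\theta r(y),z(\theta)).$$
By Proposition 3.2, $z(\theta)\in[m,M]$ for $0\le\theta\le1$, and the assertion holds at $\theta=1$.

Suppose that it fails at some $\theta_1$. The number $z(\theta_1)$ lies between $z(1)$ and $y$, so Lemma 3.3(b) gives
$$\theta_1|r(y)|>|\omega_2|.\tag{4.1}$$
Let $\theta_0\in(\theta_1,1]$ be the first point where equality holds in the assertion. Then $f>0$ on $[\theta_1,\theta_0)$ and $f(\theta_0)=0$. Therefore
$$D:=\theta_0f'(\theta_0)-f(\theta_0)\le0 .$$
Set $u=\theta_0r(y)$ and $\omega=\theta_0\omega_1$. Expanding $f$ in powers of $\theta$, we find
$$
\begin{aligned}
D={}&u^2q(ay)-R(ay)+u\omega\big[2(1+\kappa)ay+L-p-4\gamma u(1+ay)\big]\\
&+\omega^2\big[1-2(1+\kappa)u+3\gamma u^2\big].
\end{aligned}\tag{4.2}
$$
We show that $D>0$, which is a contradiction.

*Case (i).* Here $y>p$ and $0<\omega\le u\le r(y)<1$, and (4.1) gives $R(y)\le q(y)u^2$. We have
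$$R(ay)=a^2R(y)-(1-a)apy-(1-a^2)(p-\delta).$$
Also $q(ay)-a^2q(y)\ge1-a$ and $A(p-\delta)\ge p$. Hence
$$u^2q(ay)-R(ay)\ge(1-a)(u^2+apy+p).$$

In the other two terms of (4.2), substitute $L=a+2A^2\kappa$ and $\gamma=\frac1{2A}-\frac\kappa2$. The part containing $\kappa$ is
$$\kappa u\omega\big[2ay+2A^2+2u(1+ay)-2\omega-\tfrac32u\omega\big]\ge0 .$$
What remains is
$$u\omega\Big[2ay+a-p-\frac2Au(1+ay)\Big]+\omega^2\Big[1-2u+\frac3{2A}u^2\Big].$$
The second summand is at least $-au^2\omega^2>-au\omega$. Moreover, $ap\le ay$ and $u(1+ay)\le ay+(1-a)u$. So the displayed sum exceeds $-(1-a)u^2(p+ay+2u)$. Consequently
$$D>(1-a)\big[p(1+ay)-u^2(p+ay+u)\big].$$
Let $Y=1+y$. Then $u\le y/Y$, and $u^2\le4p/(3Y)$ by Lemma 3.1. Thus the last bracket is at least
$$\frac p{Y^2}\Big[1+\frac23y-ayY\Big(\frac43-Y\Big)\Big].$$
This is positive, since $Y(\frac43-Y)\le\frac49$.

*Case (ii).* Write $y=-w$. Then $w>w_0$ and $R(y)=(w-w_0)(w+w_0+p)$.

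We first show that $|u|>\xi$. By Lemma 3.1,
$$a|r(y)|=aw+\frac{aw^2}{1-w}\le w+p .$$
Since $q(y)\le1$, (4.1) gives
$$\theta_1|\omega_1|>\frac{R(y)}{q(y)|r(y)|}\ge a(w-w_0).$$
Thus $-aw_0<z(\theta_1)\le z(1)$. The point $T(0,-w_0)=(-\xi,-aw_0)$ lies in $\Omega_p$. By Lemma 3.3(b), the assertion can fail at $\theta_1$ only if $\theta_1|r(y)|>\xi$. So $|u|>\xi\ge p$.

Next we bound the terms of (4.2). We have
$$q(ay)\ge1-\frac{a(2-a)}{2A}\ge\sqrt3-1>0.73 .$$
Lemma 3.1 gives $a^2w^2\le p(1-aw)$, so $R(ay)\le\delta$. Moreover, $\delta\le\xi^2/2$. For $\xi\ge1$ this follows from $3\delta\le p\le\xi$. For $\xi\le1$ it follows from
$$\xi^2=(1+\xi)\big(p-\delta(1+\xi)\big)\ge\delta(1+\xi)(2-\xi).$$
Hence $u^2q(ay)-R(ay)>0.23\,u^2$.

Lemma 3.1 and (3.1) give $(aw)^2\le\frac{32}{21}(1-aw)$. So $aw<0.7$, and therefore $2aw-a<0.7$. Also
$$2\kappa a\le\frac k{8A},\qquad p-4\gamma|u|(1-aw)\le p\,\frac{5a-1}{2A}\le\frac{2k}A .$$
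The first bracket in (4.2) is therefore at least $-b$, where $b=0.7+\frac{13k}{8A}$. The second bracket is at least $1+2p$. By the Cauchy–Schwarz inequality and $ak/A^2\le\frac27$,
$$b^2\le(1+2p)\Big(0.49+\frac{169}{128}\cdot\frac{ak}{A^2}\Big)<0.87\,(1+2p).$$
Since $u\omega>0$, we conclude that
$$D>0.23u^2-bu\omega+(1+2p)\omega^2\ge\Big(0.23-\frac{0.87}4\Big)u^2>0 .\qquad\square$$

**Proposition 4.2.** *Suppose that $x_{i+1}\neq0$, $x_ix_{i+1}\ge0$ and $(r(x_i),x_{i+1})\in\Omega_p$. If $\ell$ is the first crossing after $i$, then $(u_\ell,x_{\ell+1})\in\Omega_p$.*

*Proof.* Take $i=1$, $x_1\ge0$ and $x_2>0$. For the opposite sign, interchange $\chi_+$ and $\chi_-$ and use Lemma 4.1(ii).

We have $x_2\ge\dots\ge x_\ell>0\ge x_{\ell+1}$. We prove by induction that
$$x_{n+1}\in[m,M]\quad\text{and}\quad u_n\le\chi_+(x_{n+1}),\qquad1\le n\le\ell .$$
This is clear for $n=1$. Let $n\ge2$, and put $z=ax_n-\chi_+(x_n)$. The induction hypothesis gives $z\le x_{n+1}$, and Proposition 3.2 gives $(r(x_n),z)\in\Omega_p$. Thus $x_{n+1}\in[m,M]$ and $u_n\le\chi_+(z)$.

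By Lemma 3.3(b), it remains to find $z'\in[x_{n+1},M]$ with $u_n\le\chi_+(z')$. There are three cases.

I. If $x_n\le x_1$, then $u_n\le r(x_1)\le\chi_+(x_2)$. Take $z'=x_2$.

II. If $u_1\ge\chi_-(x_2)$, then $(u_1,x_2)\in\Omega_p$. Hence $u_n\le r(x_2)\le\chi_+(x_3)$. Take $z'=x_3$.

III. Otherwise $x_n>x_1$ and $u_1<\chi_-(x_2)\le r(x_1)$. Then $x_1>0$, and $u_1=\theta\chi_-(x_2)$ with $\vartheta(x_1)\le\theta<1$. Lemmas 2.1 and 4.1 give
$$u_n\le\theta r(x_2)\le\chi_+(x_3).$$
Take $z'=x_3$.

Finally, for $n=\ell$ we have $z\le x_{\ell+1}\le0<r(x_\ell)$. Lemma 3.3(a) gives $R(z)\le0$, and hence $R(x_{\ell+1})\le0$. So $\chi_-(x_{\ell+1})\le0<u_\ell$. $\square$

## 5. The completion of the proof of Theorem 1.1

If $g'(0)>1$, the characteristic polynomial $\lambda^2-a\lambda+g'(0)$ has a root outside the unit disc, so $0$ is unstable. Let $g'(0)\le1$. By Proposition 2.2 we may assume $c=1$.

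Propositions 3.2 and 4.2 show that if $(u_n,x_{n+1})\in\Omega_p$ at one crossing, then the same holds at every later crossing. By (2.1), all terms after $x_n$ then lie in $[m,M]$. By Lemma 3.1, this interval shrinks to $\{0\}$ as $p\to0$.

**Local stability.** Up to the first crossing $n$ we have $|x_i|\le\max\{|x_0|,|x_1|\}$. Given $p$, sufficiently small initial values therefore give $(u_n,x_{n+1})\in\Omega_p$. This proves local stability.

**Attraction.** Consider a solution with infinitely many crossings. By Lemmas 2.3 and 3.4, $(u_n,x_{n+1})\in\Omega_{p_*}$ at all large crossings $n$.

For $p=0$ the polynomial $F$ becomes
$$F_0(u,y)=\Big(1+\frac{2y+y^2}{2A}\Big)u^2+(1-u)y^2-auy,$$
which is positive at these points. As $F_p$ is affine in $p$, there is a unique $p_n\in(0,p_*]$ with $F_{p_n}(u_n,x_{n+1})=0$. By Lemma 3.3(a), $(u_n,x_{n+1})\in\Omega_{p_n}$. So $p_n$ is nonincreasing along the crossings. It suffices to prove that its limit $\bar p$ is $0$.

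Suppose that $\bar p>0$. Along a subsequence of crossings, $(u_n,x_{n+1})\to(\bar u,\bar y)$, where
$$\bar u<1,\qquad \bar y>-1,\qquad \bar u\bar y\le0,\qquad F_{\bar p}(\bar u,\bar y)=0 .$$
In particular $(\bar u,\bar y)\ne(0,0)$. If $\bar y\neq0$, put $(v,y)=(\bar u,\bar y)$ and $i=n+1$. If $\bar y=0$, put $(v,y)=(0,-\bar u)$ and $i=n+2$.

In both cases $y\neq0$, $vy\le0$ and $(v,y)\in\Omega_{\bar p}$. Moreover,
$$(r(x_i),x_{i+1})\to T(v,y)=(r(y),z),$$
where $z\ne0$ has the sign of $y$.

By Lemma 3.3(a), the polygonal path from $(0,0)$ through $(0,y)$ to $(v,y)$ lies in $\Omega_{\bar p}$. By Proposition 3.2 and $F_{\bar p}(0,0)<0$, we have $F_{\bar p}<0$ on its image under $T$. Hence $F_{\bar p}(r(y),z)<0$, and $\Delta>0$ on the closed interval between $0$ and $z$.

These strict inequalities persist under small changes of the point and of the parameter. So there is $p'<\bar p$ such that $(r(x_i),x_{i+1})\in\Omega_{p'}$ for all large $n$ in the subsequence. Proposition 4.2 then gives a crossing $\ell$ with $p_\ell\le p'<\bar p$. This contradiction proves Theorem 1.1. $\square$

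*Proof of Corollary 1.2.* Put $g(x)=(1-a)(\bar x-h(\bar x+x))$. For decreasing $h$, Theorem 1.1 applies directly.

Let $h(x)=xe^{\alpha-x}$. Then $\bar x=\alpha$, and $Sh<0$ away from $x=1$. The feedback is negative on $(\tilde x,\infty)$, where $\tilde x<1$ and $h(\tilde x)=\alpha$. It suffices to prove that $\mu=\liminf x_n>\tilde x$ whenever $(1-a)(\alpha-1)\le1$.

If $x_n$ or $x_{n-1}$ exceeds $\alpha$, then $x_{n+1}\ge a^2\alpha$. Otherwise $x_{n+1}\ge\min\{x_n,x_{n-1}\}$. Thus $\mu>0$, and $\mu\ge a^2\alpha$ if some term exceeds $\alpha$. Also $\mu'=\limsup x_n\le e^{\alpha-1}$ and $\mu\ge\min\{h(\mu),h(\mu')\}$.

We may assume $\mu<\alpha$. Then $\mu\ge h(\mu')$, which forces $\mu'>\alpha$. Hence
$$\mu\ge\max\{a^2\alpha,\ h(e^{\alpha-1})\}.$$
If $2\le\alpha\le\frac52$, then $h(e^{\alpha-1})\ge\exp(4-e^{3/2})>\frac12$, and $h(\frac12)>\alpha$. If $\alpha\ge\frac52$, then $a\ge\frac13$, and
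$$\log\frac{h(a^2\alpha)}\alpha\ge2\log a+\frac52(1-a^2)>0$$
by concavity on $[\frac13,1]$. In either case $\mu>\tilde x$. $\square$

## 6. Delays greater than one

*Proof of Theorem 1.3.* Fix $d\ge2$ and $0<\sigma<1-\cos\frac\pi{d+1}$. Let
$$K=a^{-d-3/2},\qquad\eta=\frac\pi K,\qquad\varphi(X)=\frac1\eta\operatorname{arccot}\frac X\eta\in(0,K).$$
Then $\varphi'=-(X^2+\eta^2)^{-1}<0$ and $S\varphi=-2\eta^2(X^2+\eta^2)^{-2}<0$. Consider
$$X_{n+1}=aX_n-\sigma a+\varphi(X_{n-d}).\tag{6.1}$$
With $x=1+X$ this is (1.1) for
$$h(x)=\frac{1-a-\sigma a+\varphi(x-1)}{1-a},$$
which is positive for small $a$. All asymptotic relations below refer to $a\to0$.

The equilibrium is $\bar X=1+\frac12(1-\sigma)a+O(a^2)$, and $b=-\varphi'(\bar X)=1-(1-\sigma)a+O(a^2)$. Each root of $\lambda^{d+1}-a\lambda^d+b$ has the form $\zeta+O(a)$ with $\zeta^{d+1}=-1$. It satisfies
$$|\lambda|^{d+1}=b+a\operatorname{Re}\zeta+O(a^2)\le1-a\Big(1-\sigma-\cos\frac\pi{d+1}\Big)+O(a^2)<1 .$$
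So the equilibrium is exponentially stable.

Now take initial values in the box
$$\mathcal B=\big\{(X_{-d},\dots,X_0):\ \tfrac12\le a^{i+3/2}X_{-i}\le2\ \text{ for }0\le i\le d\big\},$$
and write $X_0=sa^{-3/2}$. We have $\varphi(X)\sim1/X$ when $X/\eta\to\infty$, and $\varphi(X)\sim K$ when $X/\eta\to-\infty$. Equation (6.1) therefore gives successively, and uniformly on $\mathcal B$,
$$
\begin{gathered}
X_1\sim sa^{-1/2},\qquad X_2\sim sa^{1/2},\qquad X_n\sim-\sigma a\quad(3\le n\le d+1),\\
X_{d+2}\sim a^{1/2}/s,\qquad X_{d+3}\sim a^{-1/2}/s,\qquad X_n\sim K\quad(d+4\le n\le2d+2),\\
X_{2d+2+i}\sim a^iK\quad(1\le i\le d).
\end{gathered}
$$
The two ranges of $n$ are nonempty precisely because $d\ge2$.

Thus $X_{3d+2-i}\sim a^{-i-3/2}$ for $0\le i\le d$. For small $a$, the $(3d+2)$-th iterate of the map defined by (6.1) sends $\mathcal B$ into its interior. Brouwer's theorem gives a nonconstant periodic solution. Moreover, no solution starting in $\mathcal B$ converges. $\square$

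## Appendix

### A.1. The identity (3.2)

Collecting powers of $z$ gives
$$
\begin{aligned}
(1+y)^2F(r(y),z)={}&\big[1+(1-\kappa)y+(\gamma-\kappa)y^2\big]z^2-\big[p+(L+p)y+(L-2\gamma)y^2\big]z\\
&+\delta-p+(2\delta-p)y+(1+\delta)y^2 .
\end{aligned}
$$
Put $z=ay-u$ and subtract the result from $(1+ay/A)F(u,y)$. The coefficients of $u^2$, $u$ and $1$ in the difference are, respectively,
$$\Big(\frac\kappa A+\frac a{A^2}\Big)y^2+\frac{a\gamma}Ay^3,\qquad-\frac{a\kappa(4+3a)}Ay^3,\qquad\frac{ak(4+a)}{2A(2+a)}y^2+\frac{ak(3+2a)}{4A^2}y^3-a^2(\gamma-\kappa)y^4 .$$
These are the coefficients of $a^2y^2N/(2A)$.

### A.2. Proof of Lemma 3.1

Define $t>0$ and $w\in(0,1)$ by
$$p(1+t)=\tfrac34t^2,\qquad p(1-w)=\tfrac{3+a}4w^2 .$$
It suffices to show that $\Delta(t)<0$ and $\Delta(-w)<0$.

**The point $t$.** Here $\Sigma=t(L+L_1t)$ with $L_1=\frac14+\kappa$, and $4R\ge t^2\big(1+\frac{a^2}{1+t}\big)$. Also
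$$q=\gamma(1+t)^2+1-\gamma\ge2\sqrt{\gamma(1-\gamma)}\,(1+t).$$
Hence
$$4qR\ge t^2\big(\gamma(1+t)^2+C\big),\qquad C=1-\gamma+2a^2\sqrt{\gamma(1-\gamma)} .$$
Write $L+L_1t=L_1(1+t)+(L-L_1)$. By the Cauchy–Schwarz inequality, it is enough to prove
$$\frac{L_1^2}\gamma+\frac{(L-L_1)^2}C<1 .\tag{A.1}$$

*Let $a\le\frac13$.* By (3.1), the first term of (A.1) is at most $\frac{(A+1)^2}{6A}\le\frac{49}{72}<0.681$. Next,
$$L-L_1=a-\frac14+k\Big(\frac1{2A}-\frac1{4A^3}\Big),$$
and the factor multiplying $k$ lies in $(0,0.273)$. So $|L-L_1|<0.396$. As $C\ge\frac12$, the second term is less than $0.314$.

*Let $a\ge\frac13$.* The first term equals
$$\frac{A/8+\nu+2\nu^2/A}{1-\nu}.$$
With $\nu\le2/(7A^2)$, the numerator is bounded by a convex function of $A$ that is less than $0.367$ at $A=\frac43$ and at $A=2$. The denominator exceeds $0.839$. So the first term is less than $0.44$.

Further, $\gamma\ge\frac1{2A}-\frac1{7A^3}\ge\frac{13}{56}$, which gives $C\ge\frac12+\frac a4+0.84a^2$. By (3.1) and convexity on $[\frac13,1]$,
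$$0\le L-L_1\le a-\frac14+\frac{3(2-a)}{8A}\le\frac{37a+23}{64}.$$
Finally,
$$0.56\Big(\frac12+\frac a4+0.84a^2\Big)-\Big(\frac{37a+23}{64}\Big)^2>0.136a^2-0.276a+0.150>0 .$$
So the second term is less than $0.56$, and (A.1) follows.

**The point $-w$.** Put $\varepsilon=\frac{1-a}4$ and $P=k/A\le\frac87$. Then
$$\Sigma=(\varepsilon+\kappa)w^2-Lw,\qquad R=\varepsilon w^2+\delta,\qquad \frac p{w^2}=1-\varepsilon+\frac pw\ge1-\varepsilon+p .$$
Since $4q>4(1-\gamma)\ge2+a$, we get
$$\frac{4qR}{w^2}>(2+a)\varepsilon+a^2(1-\varepsilon)+ak\ge\frac{1-a}2+a^2+ak .$$
The right side exceeds $\frac14\ge(\varepsilon+\kappa)^2$. It is also at least $L^2$, because
$$L^2-a^2-ak=P\Big(\frac P4-a^2\Big)\le\frac87\max\Big\{0,\ \frac27-a^2\Big\}\le\frac{1-a}2 .$$
As $|\Sigma|\le w\max\{L,\varepsilon+\kappa\}$, we obtain $\Delta(-w)<0$. $\square$
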